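# A short proof of the 2-approximation for Min-Power Edge Multicover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgi and Nutov gave a combinatorial approximation algorithm for Min-Power Edge Multicover with ratio $2-1/(4(k+1))$, where $k$ is the maximum requirement. We give a simpler algorithm and a shorter proof, with the same ratio and running time. Each vertex repeatedly picks a star, and one signed counter per edge records how much its two ends disagree. The analysis uses one quadratic potential. Expanding a square bounds the potential by the optimum, and one Poisson integral bounds the cost of rounding by the potential.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with rational edge costs $c_e\ge 0$ and integer requirements $r_v\ge 0$. Given powers $p_v\ge 0$, an edge $vu$ is *active* if $c_{vu}\le\min\{p_v,p_u\}$. In **Min-Power Edge Multicover** we minimize $\sum_v p_v$ subject to every vertex $v$ being joined by active edges to at least $r_v$ neighbors. Write $\mathrm{OPT}$ for the optimum, $n=|V|$, $k=\max_v r_v$, and $\Delta$ for the maximum degree.

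**Previous results.** Hajiaghayi, Kortsarz, Mirrokni and Nutov [5] gave ratio $O(\log^4 n)$. Kortsarz, Mirrokni, Nutov and Tsanko [7] improved it to $O(\log n)$. Cohen and Nutov [3] obtained $\min\{O(\log k),\,k+1/2\}$; see [2] for further results for small $k$. The first constant ratio is the main theorem of Belgi and Nutov [2].

> **Theorem** ([2, Theorem 1]). Min-Power Edge Multicover has a deterministic combinatorial approximation algorithm with ratio at most $2-\frac1{4(k+1)}$ that uses $O(n+|E|\Delta^2\log(\Delta+1))$ arithmetic operations.

They also show that, under the Unique Games Conjecture, no fixed ratio below 2 is possible for unbounded $k$. We know of no proof of the theorem other than theirs.

**What is new.** We give a simpler, self-contained proof of the whole theorem. The outline is due to [2]: build a list of powers at each vertex using prices, choose from the upper half of each list by conditional expectations, and repair. We replace the pricing scheme and both technical lemmas of [2].

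1. *Building the lists.* In [2], vertices make requests and offers, which are tracked by two truncated counters per edge. The analysis is a regret bound against prices chosen in hindsight. Here a vertex just picks a set of edges, and there is one untruncated counter per edge. The analysis consists of expanding $(z+g)^2$ (Lemma 1).

2. *Bounding the shortage.* This is the hardest step in [2]. It matches requests to offers, runs a marking process, charges a decreasing deficit, and bounds the correlation between marks and deficits. A separate argument then treats unmatched requests. We only compute a mean and evaluate an integral (Lemma 2). Disagreement between neighbors merely shifts a limit of integration. The resulting error is quadratic, so the potential of Lemma 1 pays for it directly.

The tools are classical. Pricing the disagreement between two copies of a variable is Lagrangian decomposition [4], and our potential is of drift-plus-penalty type [8]. The Poisson comparison goes back to Hoeffding [6] and is used to round multi-coverage problems in [1]. We prove everything we use.

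## 2. The algorithm

We keep only the cheapest edge between any two vertices. We assume $r_v\le\deg(v)$ for all $v$, since otherwise the instance is infeasible, and we discard isolated vertices.

Let $w_v$ be the cost of the $r_v$-th cheapest edge at $v$, with $w_v=0$ if $r_v=0$, and let $W=\sum_v w_v$. Write $x_+=\max\{x,0\}$. Define the *shortage* $D_v$ and the function $\Psi$ by
$$
D_v(p)=(r_v-\text{number of active edges at }v)_+,\qquad
\Psi(p)=\sum_v\bigl(p_v+w_vD_v(p)\bigr).
$$

**Repair.** Suppose $p\ge w$. Then $v$ can afford its $r_v$ cheapest edges, and at least $D_v(p)$ of them are inactive. Activate $D_v(p)$ of them by raising the power at the other end, at cost at most $w_v$ each. Doing this for every $v$ gives a feasible solution of power at most $\Psi(p)$.

In particular, $\mathrm{OPT}\le\Psi(w)\le(k+1)W$. To obtain the ratio in the theorem it therefore suffices to find $p\ge w$ with
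$$
\Psi(p)\le 2\,\mathrm{OPT}-W/4. \tag{1}
$$

**Stars.** A *star* at $v$ is a set $S$ of at least $r_v$ edges incident to $v$. Its *power* $c(S)$ is its largest edge cost, or $0$ if $S$ is empty. Thus $c(S)\ge w_v$.

Each vertex keeps a list of stars, initially empty, with repetitions allowed. Let $m_{vu}$ be the number of stars in the list of $v$ that contain the edge $vu$. The *disagreement* on this edge is
$$
z_{vu}=m_{vu}-m_{uv}=-z_{uv}.
$$
Let $h$ be the power of two with $4\Delta^2\le h<8\Delta^2$.

> **Algorithm.**
>
> 1. Repeat $2h$ times. Set the prices $\lambda_{vu}=\frac{\Delta}{h}(w_v+w_u)z_{vu}$. Then every vertex $v$ simultaneously appends to its list a star $S_v$ minimizing $c(S_v)+\sum_{vu\in S_v}\lambda_{vu}$.
> 2. Sort each list by increasing power. Independently for each $v$, let $p_v$ be the power of a uniformly random star among the last $h$ in its list.
> 3. Repair $p$.

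Note that $p\ge w$ always. Section 3 proves (1) in expectation. Section 4 removes the randomness and counts the operations.

## 3. Analysis

Let $P_v$ be the sum of the powers of the stars in the list of $v$. The potential is
$$
\Phi=\sum_v\Phi_v,\qquad
\Phi_v=P_v+\frac{\Delta}{2h}\,w_v\sum_{u\in N(v)}z_{vu}^2 .
$$

**Lemma 1.** *After Step 1, $\Phi\le 2h\,\mathrm{OPT}+\Delta^2W$.*

*Proof.* In one round, $z_{vu}$ changes by $g=\mathbf 1[vu\in S_v]-\mathbf 1[vu\in S_u]$. The contribution $\frac{\Delta}{2h}(w_v+w_u)z_{vu}^2$ of this edge to $\Phi$ therefore grows by
$$
\lambda_{vu}\,g+\frac{\Delta}{2h}(w_v+w_u)\,g^2 .
$$
Since $\lambda_{uv}=-\lambda_{vu}$, the first term is the total price that the two ends pay for the edge. Since $g^2\le1$, the round increases $\Phi$ by at most
$$
\sum_v\Bigl(c(S_v)+\sum_{vu\in S_v}\lambda_{vu}\Bigr)+\frac{\Delta^2}{2h}W .
$$
Replace each $S_v$ by the set of edges at $v$ that are active in a fixed optimal solution. By the choice of $S_v$, the sum does not decrease. Now each edge is taken by both ends or by neither, so the prices cancel and the sum is at most $\mathrm{OPT}$. Initially $\Phi=0$, and there are $2h$ rounds. ∎

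For the rounding we use the following standard comparison.

**Fact.** *Let $X$ be a sum of independent $0/1$ variables with $\mathbb E X\ge\mu\ge0$, and let $Y_\mu$ be Poisson with mean $\mu$. Then $\mathbb E(d-X)_+\le\mathbb E(d-Y_\mu)_+$ for every $d$.*

*Proof.* Lowering the success probabilities can only increase the left side, so assume $\mathbb EX=\mu$. A convex function $\varphi$ satisfies $\varphi(j)\ge\varphi(0)+j(\varphi(1)-\varphi(0))$ for all integers $j\ge0$, with equality for $j=0,1$. So replacing a $0/1$ variable by a Poisson variable of the same mean cannot decrease the expectation of $\varphi$. Do this to one summand at a time, with $\varphi(j)=(d-s-j)_+$ conditional on the sum $s$ of the others. A sum of independent Poisson variables is Poisson. ∎

**Lemma 2.** *In Step 2, $\mathbb E[p_v+w_vD_v]\le\Phi_v/h-w_v/2$ for every $v$.*

*Proof.* Each of the first $h$ stars of $v$ has power at least $w_v$, so $\mathbb E p_v\le P_v/h-w_v$. Put $\varepsilon=\frac1h\sum_u|z_{vu}|$. By Cauchy–Schwarz, $\varepsilon^2\le\frac{\Delta}{h^2}\sum_u z_{vu}^2$. It therefore suffices to prove
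$$
\mathbb E D_v\le\frac{1+\varepsilon^2}{2}. \tag{2}
$$

For any edge $vu$, at least $m_{uv}$ stars of $u$ have power at least $c_{vu}$. Hence $\Pr[p_u\ge c_{vu}]\ge\min\{1,m_{uv}/h\}$, and likewise with $u$ and $v$ exchanged. Call the edge *sure* if $\min\{m_{vu},m_{uv}\}\ge h$. A sure edge is always active. An unsure edge satisfies
$$
\Pr[p_u\ge c_{vu}]\ \ge\ \frac{\min\{m_{vu},m_{uv}\}}{h}\ \ge\ \frac{m_{vu}-|z_{vu}|}{h}. \tag{3}
$$
Let $d$ be $r_v$ minus the number of sure edges at $v$. If $d\le\varepsilon$, then $D_v\le\varepsilon\le(1+\varepsilon^2)/2$. So assume $d>\varepsilon$, which implies $d\ge1$.

Generate $p_v$ by drawing $t$ uniformly from $(1,2]$ and taking star number $\lceil th\rceil$ in the sorted list. Fix $t$, and let $U$ be the set of unsure edges at $v$ of cost at most $p_v$. Then $D_v=(d-X)_+$, where $X$ counts the active edges in $U$ and is a sum of independent $0/1$ variables. Each of the first $\lceil th\rceil$ stars has at least $d$ edges in $U$, so $\sum_{vu\in U}m_{vu}\ge thd$. By (3), $X$ has mean at least $td-\varepsilon$. The Fact now gives $\mathbb E[D_v\mid t]\le f(td-\varepsilon)$, where
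$$
f(\mu)=\mathbb E(d-Y_\mu)_+=\sum_{j=0}^{d-1}(d-j)\,\frac{e^{-\mu}\mu^j}{j!}.
$$

Each function $e^{-\mu}\mu^j/j!$ has integral $1$ over $[0,\infty)$, so $\int_0^\infty f=d(d+1)/2$. Also $f(\mu)\ge\mathbb E(d-Y_\mu)=d-\mu$. Therefore
$$
d\cdot\mathbb E D_v\ \le\ d\int_1^2 f(td-\varepsilon)\,\mathrm dt
\ \le\ \int_{d-\varepsilon}^{\infty}f(\mu)\,\mathrm d\mu
\ \le\ \frac{d(d+1)}2-\int_0^{d-\varepsilon}(d-\mu)\,\mathrm d\mu
\ =\ \frac{d+\varepsilon^2}{2}.
$$
Dividing by $d\ge1$ gives (2). ∎

Sum Lemma 2 over all $v$, then apply Lemma 1 and $h\ge4\Delta^2$:
$$
\mathbb E\,\Psi(p)\ \le\ \frac{\Phi}{h}-\frac W2\ \le\ 2\,\mathrm{OPT}+\frac{\Delta^2}{h}W-\frac W2\ \le\ 2\,\mathrm{OPT}-\frac W4. \tag{4}
$$

## 4. Derandomization and running time

**Step 1.** Scan the edges at $v$ by increasing cost. In a prefix with at least $r_v$ edges, a star of least total price consists of the $r_v$ lowest-priced edges and all other edges of negative price. Maintain this set in a heap, with one insertion and at most one deletion per edge. A best star comes from the prefix that minimizes its largest cost plus this total price. The empty prefix, of value $0$, is allowed if $r_v=0$. A round thus takes $O(|E|\log(\Delta+1))$ operations, and there are $O(\Delta^2)$ rounds.

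**Step 2.** Sorting the lists takes $O(|E|h\log h)$ operations. The position chosen in each list is given by $\log_2h$ random bits. Fix these bits one at a time, most significant first, each to the value that gives the smaller conditional expectation of $\Psi$. By (4), the resulting $p$ satisfies (1).

A bit of a vertex affects only the terms of $\Psi$ at that vertex and its neighbors. So in total we evaluate $O(|E|\log h)$ expectations of the form $\mathbb E[p_v+w_vD_v]$. In each, the powers are independent and uniform on intervals of the sorted lists.

One evaluation takes $O(\Delta^2)$ operations, by the following computation from [2]. Find $\pi_u=\Pr[p_u\ge c_{vu}]$ for each neighbor $u$ by binary search. Given $p_v=b$, the number of active edges at $v$ has generating polynomial
$$
\prod_{u:\,c_{vu}\le b}(1-\pi_u+\pi_ux).
$$
Multiply in the factors by increasing cost and read off the expected shortage after each, using $O(\Delta)$ operations per factor. Then average over the at most $h$ values of $b$. All probabilities are multiples of $h^{-\Delta-1}$, so all numbers have polynomial bit length.

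Preprocessing, sorting the edges at each vertex, and repair take $O(n+|E|\log(\Delta+1))$ operations. Since $h<8\Delta^2$, the total is $O(n+|E|\Delta^2\log(\Delta+1))$. By (1) and $\mathrm{OPT}\le(k+1)W$, the output has power at most
$$
2\,\mathrm{OPT}-\frac W4\ \le\ \Bigl(2-\frac1{4(k+1)}\Bigr)\mathrm{OPT}.
$$
This proves the theorem. ∎
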